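# A variational principle for skew Macdonald polynomials with fixed $q$ and $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of $N^{-2}\log P_{\lambda/\mu}(b;q,t)$, with diagrams and number of variables growing linearly in $N$, for every fixed $(q,t)\in[0,1)^2$. We also prove a large deviation principle and a limit shape theorem for the associated non-intersecting walks. The surface tension is strictly concave and is given by the stationary law of an explicit Markov chain on the circle. The results also hold when $q,t\to1$ at any speed with $(1-t)/(1-q)\to\theta\in(0,\infty)$. They contain the theorems of Guionnet and Huang as a boundary case.

## 1. Introduction

### 1.1 Previous results

Guionnet and Huang [GH, Theorems 1.6–1.8] proved a large deviation principle at speed $N^2$ for non-intersecting $\theta$-Bernoulli walks. They deduced the exponential asymptotics of skew Jack polynomials, and of skew Macdonald polynomials in the regime $t=q^\theta$, $q=e^{\kappa/N}$. Their variables have the form $e^{f(s/N)}$ with $f\in C^1$. In all these cases the surface tension is that of uniform lozenge tilings [CKP], divided by $\theta$. They remark that other scalings of $q$ seem to require other estimates.

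To my knowledge this is the best result at scale $N^2$. For fixed $(q,t)$, Gorin [G, Theorem 5.2] recently estimated skew Macdonald polynomials in a *fixed* number of variables. Dimitrov [D] analysed the bottom slice of Hall–Littlewood plane partitions.

Lammers and Tassy [LT] proved a variational principle for a broad class of Lipschitz random surfaces. Their surface tension is not explicit, and their strict convexity theorem assumes stochastic monotonicity. Exact limit shapes for some other interacting models have been obtained by rigorous Bethe ansatz [dGKW, BO].

### 1.2 The surface tension

Let
$$\mathcal P=\{\xi=(q,t,\theta)\in[0,1]^2\times(0,\infty):\ 1-t=\theta(1-q)\},\qquad \xi'=(t,q,1/\theta).$$
This space consists of the square $[0,1)^2$ and the *Jack points* $(1,1,\theta)$. We write $P_\lambda(\,\cdot\,;\xi)$ for the monic Macdonald function. At a Jack point this means the Jack function with parameter $\alpha=1/\theta$.

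Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $B\in[0,\pi]$ let $I_B=[-B,B]\subset\mathbb T$. If $q,t<1$, let $m_B$ be the unique probability density on $\mathbb T$ with
$$m_B(\phi)=\int_{I_B}\Pi_t(\phi-\psi)m_B(\psi)\,d\psi+\int_{I_B^c}\Pi_q(\phi-\psi)m_B(\psi)\,d\psi,\qquad \Pi_r(\phi)=\frac{1-r^2}{2\pi|1-re^{\mathrm i\phi}|^2}.\tag{1}$$
Thus $m_B$ is stationary for the chain that steps with the Poisson kernel $\Pi_t$ from inside the arc, and with $\Pi_q$ from outside it. At a Jack point, let $m_B$ be the probability density proportional to $1_{I_B}+\theta 1_{I_B^c}$.

By Lemma 5, the map $B\mapsto\int_{I_B}m_B$ is a homeomorphism $[0,\pi]\to[0,1]$. Denote its inverse by $B(\rho)$. On the triangle $\Delta=\{(\rho,j):0\le j\le\rho\le1\}$ define
$$\sigma_\xi(\rho,j)=\inf_{p\in\mathbb R}\big(F(\rho,p)-pj\big),\qquad F(\rho,p)=\int_{-B(\rho)}^{B(\rho)}\log|1+e^{p+\mathrm i\phi}|\;m_{B(\rho)}(\phi)\,d\phi.\tag{2}$$

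**Theorem 1.** *For every $\xi\in\mathcal P$, the function $\sigma_\xi$ is continuous and concave on $\Delta$ and vanishes on $\partial\Delta$. An affine function that majorizes $\sigma_\xi$ equals it at no more than one point. In particular, $\sigma_\xi$ is strictly concave in the interior of $\Delta$.*

### 1.3 The main theorem

A *path* from $\mu$ to $\lambda$ is a sequence of partitions $\mu=\lambda(0),\dots,\lambda(T)=\lambda$ with $\lambda_i(s+1)-\lambda_i(s)\in\{0,1\}$. Given $b_0,\dots,b_{T-1}>0$, its weight is
$$\prod_{s=0}^{T-1}\psi'_{\lambda(s+1)/\lambda(s)}(\xi)\;b_s^{|\lambda(s+1)|-|\lambda(s)|},$$
where $\psi'$ is the Pieri coefficient recalled in Section 2. The total weight of these paths is
$$Z_{\lambda/\mu}(b)=P_{\lambda'/\mu'}(b_0,\dots,b_{T-1};\xi').\tag{3}$$

A path of partitions with at most $n$ rows defines particles $x_i(s)=\lambda_i(s)+n-i$ and a height function $h(x,s)=\#\{i\le n:x_i(s)<x\}$. We interpolate $h$ linearly on the triangles obtained by cutting each unit square along the direction $(1,1)$. We set $h(\cdot,s)=h(\cdot,T)$ for $s>T$.

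A Lipschitz function $H(x,s)$ is *admissible* if $DH:=(\partial_xH,-\partial_sH)\in\Delta$ almost everywhere.

Fix an integer $R\ge2$ and $\tau>0$, and put $\Omega=[0,R]\times[0,\tau]$. Take $n=N$, and let $H_N(x,s)=h(Nx,Ns)/N$ on $\Omega$. The data depend on $N$ and satisfy the following conditions.

1. The parameters satisfy $\xi_N\to\xi$ in $\mathcal P$, and $T/N\to\tau$.
2. The partitions $\lambda,\mu$ have at most $N$ rows, $\lambda_1\le(R-1)N$, and $0\le\lambda_i-\mu_i\le T$. The last condition says exactly that a path exists.
3. The functions $h(N\,\cdot,0)/N$ and $h(N\,\cdot,T)/N$ converge uniformly, to $H^{\rm in}$ and $H^{\rm out}$ respectively.
4. The functions $f_N(s)=1_{s<T/N}\log b_{\lfloor Ns\rfloor}$ converge in $L^1(0,\infty)$ to a function $f$.

Let $\mathcal H$ be the space of admissible functions on $\Omega$ with $H(0,\cdot)=0$ and $H(R,\cdot)=1$. It is compact in the uniform norm. Let $\mathcal H_0\subset\mathcal H$ consist of those $H$ with $H(\cdot,0)=H^{\rm in}$ and $H(\cdot,\tau)=H^{\rm out}$. Put
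$$\mathcal E(H)=\iint_\Omega\big(\sigma_\xi(DH)-f(s)\,\partial_sH\big)\,dx\,ds\quad\text{for }H\in\mathcal H_0,$$
and $\mathcal E=-\infty$ on $\mathcal H\setminus\mathcal H_0$. Let $Z_N(H,\epsilon)$ be the total weight, at parameter $\xi_N$, of the paths from $\mu$ to $\lambda$ with $\|H_N-H\|_\infty\le\epsilon$.

**Theorem 2.** *Under these assumptions the following hold.*

*(a) For every $H\in\mathcal H$,*
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac{\log Z_N(H,\epsilon)}{N^2}=\lim_{\epsilon\to0}\liminf_{N\to\infty}\frac{\log Z_N(H,\epsilon)}{N^2}=\mathcal E(H).$$

*(b) The functional $\mathcal E$ has a unique maximizer $H^*$, and*
$$\lim_{N\to\infty}N^{-2}\log P_{\lambda'/\mu'}(b_0,\dots,b_{T-1};\xi_N')=\mathcal E(H^*).$$

*(c) If a path is sampled proportionally to its weight, then $H_N$ satisfies a large deviation principle with speed $N^2$ and good rate function $\mathcal E(H^*)-\mathcal E$. In particular, $H_N\to H^*$ in probability.*

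**What is new.**

- The theorem covers every fixed $(q,t)\in[0,1)^2$, including the Hall–Littlewood and $q$-Whittaker polynomials. For $q\ne t$ the surface tensions differ from each other and from all those in [GH].
- It covers $t=q^\theta$ with $q\to1$ at any speed. Together with the fixed case, this settles the question in [GH] about other scalings of $q\in(0,1)$.
- The drift $f$ need only be integrable.

Section 8 proves the distinctness claim and recovers the results of [GH]. The degenerate limits $\theta_N\to0$ and $\theta_N\to\infty$ are not treated.

**Method and credit.** The main step is Proposition 6, which computes the free energy of a thin strip. For the upper bound we split the transfer operator into two factors, and bound one through the rows of the diagram and the other through its columns. The matching lower bound comes from the two Cauchy identities.

Equation (1) and the function $\chi$ of Lemma 4 are analogues of the root density and dressed energy of Bethe ansatz theory [LL, YY], which suggested them. The proofs use no Bethe ansatz. The patching arguments in Sections 6 and 7 follow the standard scheme of [CKP, S, LT].

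Until Section 7 the parameter $\xi$ is fixed and $\sigma=\sigma_\xi$. Constants $C,c>0$ may depend on $\xi$.

## 2. Macdonald polynomials

Write $[k]_q=1+q+\dots+q^{k-1}$, with $0^0=1$, and set
$$w_k=\theta\,[k]_t/[k]_q,\qquad G(a,l)=[a]_q+\theta q^a[l]_t.$$
For $q,t<1$ these equal $\frac{1-t^k}{1-q^k}$ and $\frac{1-q^at^l}{1-q}$. They are continuous on $\mathcal P$, and $w_k$ lies between $1$ and $\theta$.

Let $\mathsf p_k$ denote the power sums, and let
$$E(b)=\sum_r b^re_r=\exp\sum_{k\ge1}\frac{(-1)^{k-1}b^k}{k}\,\mathsf p_k.$$
We use four facts from [M, Chapter VI]; see §10 there for the Jack case. The cases $q=0$ and $t=0$ follow by continuity.

**(M1) Pieri rule (§§6–7).** We have $E(b)P_\mu=\sum_\lambda b^{|\lambda|-|\mu|}\psi'_{\lambda/\mu}P_\lambda$, summed over $\lambda$ with all $\lambda_i-\mu_i\in\{0,1\}$. Here
$$\psi'_{\lambda/\mu}=\prod_{\substack{i<k\\ \lambda_i=\mu_i,\ \lambda_k=\mu_k+1}}W(\mu_i-\mu_k,\,k-i),\qquad W(a,l)=\frac{G(a,l-1)\,G(a-1,l+1)}{G(a,l)\,G(a-1,l)}.$$
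Only $a,l\ge1$ occur. The tableau formula gives (3).

**(M2) Cauchy identity (§§4, 6).** With $a,l$ the arm and leg of a box,
$$\sum_\lambda c_\lambda P_\lambda(x)P_\lambda(y)=\exp\sum_{k\ge1}\frac{w_k}k\,\mathsf p_k(x)\mathsf p_k(y),\qquad c_\lambda=\prod_{\square\in\lambda}\frac{G(a,l+1)}{G(a+1,l)}.$$

**(M3) Duality (§5).** The automorphism $\omega:\mathsf p_k\mapsto(-1)^{k-1}w_k^{-1}\mathsf p_k$ sends $P_\lambda(\,\cdot\,;\xi)$ to $c_\lambda^{-1}P_{\lambda'}(\,\cdot\,;\xi')$. Moreover,
$$\sum_\mu P_\mu(x;\xi)P_{\mu'}(y;\xi')=\prod_{i,k}(1+x_iy_k).$$

**(M4) Torus orthogonality (§9 and its Example 1).** There is a probability measure on the torus $|x_1|=\dots=|x_n|=1$ for which the $P_\lambda$ with at most $n$ rows are orthogonal, with
$$\|P_\lambda\|_n^2=c_\lambda^{-1}\prod_{(i,k)\in\lambda}\frac{G(k-1,\,n-i+1)}{G(k,\,n-i)}.$$

**Lemma 3.** *With $\Theta=\max(\theta,1/\theta)$,*
$$\Big|\log\frac{G(a,l+1)}{G(a+1,l)}\Big|\le\frac{\Theta}{a+l+1}\quad(a,l\ge0),\qquad|\log W(a,l)|\le\frac{\Theta^2}{(a+l-1)^2}\quad(a,l\ge1).$$

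*Proof.* By continuity we may assume $x:=\max(q,t)<1$. Both $|t-q|$ and $1-t$ are at most $\Theta(1-x)$. We use the inequality $|\log(X/Y)|\le|X-Y|/\min(X,Y)$.

The first ratio is $(1-ut)/(1-uq)$ with $u=q^at^l$. With $k=a+l+1$, its logarithm is at most $\Theta x^{k-1}/[k]_x\le\Theta/k$ in absolute value.

For the second, put $u=q^{a-1}t^{l-1}$ and $k=a+l-1$. Then $W=X/Y$, where $X=(1-uq)(1-ut^2)$ and $Y=(1-uqt)(1-ut)$. Since $X-Y=u(t-q)(1-t)$, we get $|\log W|\le\Theta^2x^{k-1}/[k]_x^2$. The arithmetic–geometric mean inequality gives $[k]_x^2\ge k^2x^{k-1}$. ∎

Write $\lambda\subset n\times M$ if $\lambda$ has at most $n$ rows and $M$ columns. Summing the first bound along each row gives
$$|\log c_\lambda|+\big|\log\|P_\lambda\|_n\big|\le CL\log L\qquad(\lambda\subset n\times M,\ L=n+M\ge2).\tag{4}$$
The same bound holds at the parameter $\xi'$.

## 3. An extremal problem on the circle

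For $q,t<1$, the transition density in (1) is bounded above and below by positive constants. By Doeblin's theorem, $m_B$ exists, is unique, and is positive.

By (1), the $m_B$ are uniformly bounded and equicontinuous. Any limit point of $m_{\tilde B}$ as $\tilde B\to B$ solves (1), so it equals $m_B$. Hence $B\mapsto m_B$ is continuous into $L^2$. This is also clear at Jack points.

Let $\nu_B$ and $\nu_B^*$ be the restrictions of $m_B\,d\phi$ to $I_B$ and $I_B^c$. Let $w$ be the operator on mean-zero functions in $L^2(\mathbb T)$ that multiplies $e^{\pm\mathrm ik\phi}$ by $w_k$. Taking Fourier coefficients in (1) gives
$$\int wg\,d\nu_B+\int g\,d\nu_B^*=0\qquad\text{for all mean-zero }g\in L^2(\mathbb T).\tag{5}$$
At Jack points, (5) holds because $\theta\nu_B+\nu_B^*$ is uniform.

Put $r_p(\phi)=\log|1+e^{p+\mathrm i\phi}|$. Then $r_p=p+r_{-p}$, and for $p\le0$,
$$r_p=\sum_{k\ge1}\frac{(-1)^{k-1}e^{kp}}{k}\cos k\phi.$$
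In particular, $p\mapsto r_p$ is continuous into $L^2$.

**Lemma 4.** *There is $c>0$ with the following property. For all $p<0$ and $B\in[0,\pi]$ there is an even function $\chi$ in the Sobolev space $H^1(\mathbb T)$ such that*

- *$\chi\ge0$ on $I_B$, $\chi\le0$ on $I_B^c$, and $|\chi(\phi)|\ge ce^p|\cos\phi-\cos B|$;*
- *if $\chi_\pm=\max(\pm\chi,0)$, and $\alpha,\beta$ are the means of $\chi_-,\chi_+$ respectively, then*
$$r_p=(\alpha-\chi_-)+w(\chi_+-\beta).\tag{6}$$

*Proof.* Put $b=e^p$, $I=I_B$, and
$$v_b=-r_p'=\sum_{k\ge1}(-1)^{k-1}b^k\sin k\phi=\frac{b\sin\phi}{|1+be^{\mathrm i\phi}|^2}.$$
We work with real odd $L^2$ functions, ordered by their values on $(0,\pi)$. It suffices to find such a function $u$ with
$$w(1_Iu)+1_{I^c}u=v_b,\qquad u\ge cb\sin\phi.\tag{7}$$
Indeed, $\chi(\phi)=\int_{|\phi|}^Bu$, for $|\phi|\le\pi$, then has the first property. The two sides of (6) have mean zero and the same derivative.

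*Case $\theta\le1$.* The operator $K=1-w$ has norm at most $1-\theta<1$. We claim that it preserves positivity. It is a nonnegative scalar if $q=t$, which includes the Jack points. Otherwise write $t=e^{-2y}$ and $q=e^{-2Y}$ with $0<y<Y\le\infty$. The symbol of $K$ is
$$\frac{t^k-q^k}{1-q^k}=e^{-ky}\,\frac{\sinh k(Y-y)}{\sinh kY},$$
where the last fraction means $e^{-ky}$ if $Y=\infty$.

Consider the harmonic function on $(0,\pi)\times(0,Y)$ with boundary values $g$ on the bottom and $0$ elsewhere. The multiplier $\sinh k(Y-y)/\sinh kY$ sends $g$ to the values of this function at height $y$. The multiplier $e^{-ky}$ does the same on the half-strip. Both preserve positivity, by the maximum principle for $g\in C_c^\infty(0,\pi)$ and then by density. This proves the claim.

The equation in (7) reads $u=v_b+K(1_Iu)$. Its Neumann series converges and gives $u\ge v_b\ge\frac b4\sin\phi$.

*Case $\theta>1$.* By the first case applied to $\xi'$, the operator $K'=1-w^{-1}$ has norm less than $1$ and preserves positivity. The equation in (7) reads $u=w^{-1}v_b+K'(1_{I^c}u)$. So it suffices to show $w^{-1}v_b\ge cb\sin\phi$.

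At a Jack point, $w^{-1}v_b=v_b/\theta$. Otherwise
$$w^{-1}v_b=\sum_{i\ge0}(v_{bt^i}-v_{qbt^i}),\qquad v_a-v_{qa}=\frac{a(1-q)(1-qa^2)\sin\phi}{|1+ae^{\mathrm i\phi}|^2\,|1+qae^{\mathrm i\phi}|^2}.$$
Every term is nonnegative, and the first is at least $b(1-q)^2\sin\phi/16$. ∎

**Lemma 5.** *The map $B\mapsto\nu_B(\mathbb T)$ is an increasing homeomorphism $[0,\pi]\to[0,1]$. The function $F$ is continuous and satisfies $F(\rho,p)=\rho p+F(\rho,-p)$. For every $p$ it is strictly concave in $\rho$.*

*Proof.* Fix $p<0$ and $B$, and take $\chi,\alpha,\beta$ from Lemma 4. Let $\tilde B\in[0,\pi]$ and $\tilde\rho=\nu_{\tilde B}(\mathbb T)$. Integrate (6) against $\nu_{\tilde B}$ and use (5):
$$\int r_p\,d\nu_{\tilde B}=\alpha\tilde\rho+\beta(1-\tilde\rho)-\int_{I_B\triangle I_{\tilde B}}|\chi|\,m_{\tilde B}\,d\phi.\tag{8}$$
The last integral vanishes if $\tilde B=B$. Otherwise it is at least $c(B,\tilde B)e^p$, with $c(B,\tilde B)>0$ independent of $p$.

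Suppose $B\ne\tilde B$ gave the same mass. Then (8) gives $\int r_p\,d\nu_{\tilde B}<\int r_p\,d\nu_B$, and exchanging their roles gives the reverse inequality. So the mass is injective. It is also continuous, with values $0$ and $1$ at the endpoints. This proves the first claim. Continuity and the symmetry of $F$ now follow from those of $r_p$ and $m_B$.

Let $\rho=a\rho_1+(1-a)\rho_2$ with $\rho_1\ne\rho_2$ and $0<a<1$. Applying (8) with $B=B(\rho)$ gives
$$F(\rho,p)-aF(\rho_1,p)-(1-a)F(\rho_2,p)\ge c'e^p,$$
where $c'>0$ does not depend on $p<0$. This inequality extends to $p=0$ by continuity. Strict concavity for $p>0$ follows from the symmetry. ∎

## 4. The free energy of a thin strip

Define
$$S(n,M,T;p)=\sum_{\mu\subset n\times M}\ \sum_{\lambda\subset n\times(M+T)}Z_{\lambda/\mu}(\underbrace{e^p,\dots,e^p}_{T}).$$
This is the total weight of all $T$-step paths of $n$ particles that start in $\{0,\dots,n+M-1\}$.

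**Proposition 6.** *Let $L=n+M\ge1$, $T\ge1$, $L'=L+T$ and $p\in\mathbb R$.*

*(a) We have $\log S(n,M,T;p)\le TL'\,F(n/L',p)+CL'\log L'$, with $C$ independent of $p$.*

*(b) If $L\to\infty$, $n/L\to\rho$ and $T/L\to\delta>0$, then $\liminf\,(LT)^{-1}\log S(n,M,T;p)\ge F(\rho,p)$.*

*Proof.* The reflection $x_i(s)\mapsto L-1+s-x_{n+1-i}(s)$ exchanges jumping and staying, and it reverses the order of the particles. By (M1) it preserves the coefficients $\psi'$. Hence $S(n,M,T;p)=e^{pnT}S(n,M,T;-p)$, and we may assume $p\le0$. Put $b=e^p$.

**(a)** By continuity we may assume $p<0$. Apply Lemma 4 with $B=B(n/L')$, and expand
$$\alpha-\chi_-=\sum_{k\ge1}\alpha_k\cos k\phi,\qquad\chi_+-\beta=\sum_{k\ge1}\beta_k\cos k\phi.$$
These series converge absolutely, since $\chi_\pm\in H^1$. By (6), we have an identity of formal series
$$E(b)^T=\Phi\Psi,\qquad\Phi=\exp\Big(T\sum_k\alpha_k\mathsf p_k\Big),\qquad\Psi=\exp\Big(T\sum_kw_k\beta_k\mathsf p_k\Big).$$

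Let $\Phi_{\lambda\kappa}$ be the coefficient of $P_\lambda$ in $\Phi P_\kappa$, and define $\Psi_{\kappa\mu}$ likewise. The $e_r$ generate the ring of symmetric functions, so (M1) shows that these coefficients vanish unless $\kappa\subset\lambda$ and $\mu\subset\kappa$ respectively. Thus
$$Z_{\lambda/\mu}(b,\dots,b)=\sum_{\mu\subset\kappa\subset\lambda}\Phi_{\lambda\kappa}\Psi_{\kappa\mu}.$$

At $x_i=e^{\mathrm i\phi_i}$, $1\le i\le n$, the series $\Phi$ converges absolutely and uniformly, and
$$|\Phi(x)|=\exp\Big(T\sum_i\big(\alpha-\chi_-(\phi_i)\big)\Big)\le e^{Tn\alpha}.$$
By (M4), Cauchy–Schwarz and (4),
$$|\Phi_{\lambda\kappa}|\le e^{Tn\alpha}\,\frac{\|P_\kappa\|_n}{\|P_\lambda\|_n}\le e^{Tn\alpha+CL'\log L'}.$$

By (M3), $\Psi_{\kappa\mu}c_\mu/c_\kappa$ is the coefficient of $P_{\kappa'}(\,\cdot\,;\xi')$ in $(\omega\Psi)P_{\mu'}(\,\cdot\,;\xi')$. The partitions $\kappa',\mu'$ have at most $M+T$ rows. At $y_i=-e^{\mathrm i\phi_i}$, $1\le i\le M+T$,
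$$|\omega\Psi(y)|=\exp\Big(T\sum_i\big(\beta-\chi_+(\phi_i)\big)\Big)\le e^{T(M+T)\beta}.$$
The same argument at $\xi'$ therefore gives $|\Psi_{\kappa\mu}|\le e^{T(M+T)\beta+CL'\log L'}$.

There are at most $8^{L'}$ triples $(\mu,\kappa,\lambda)$. By (8), $n\alpha+(M+T)\beta=L'F(n/L',p)$. This proves (a).

**(b)** Let $B=B(\rho)$. The measures $\nu_B$ and $\nu_B^*$ have masses $\rho$ and $1-\rho$. So we can choose angles such that, weakly,
$$\frac1L\sum_{i=1}^n\delta_{\phi_i}\to\nu_B,\qquad\frac1L\sum_{l=1}^M\delta_{\psi_l}\to\nu_B^*.$$
Put $X_k=\sum_ie^{\mathrm ik\phi_i}$ and $Y_k=\sum_le^{\mathrm ik\psi_l}$. By (5), $w_kX_k+Y_k=o(L)$ for each $k\ge1$.

Fix $\zeta\in(0,1)$, and set $x_i=\zeta e^{\mathrm i\phi_i}$ and $y_l=-\zeta e^{-\mathrm i\psi_l}$. By (M1) and (M3),
$$\prod_i(1+bx_i)^T\prod_{i,l}(1+x_iy_l)=\sum_{\mu,\lambda}Z_{\lambda/\mu}(b,\dots,b)\,P_\lambda(x;\xi)\,P_{\mu'}(y;\xi'),\tag{9}$$
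with the same range of summation as in $S$.

Apply (M2) to $(x,\bar x)$ at $\xi$, and to $(y,\bar y)$ at $\xi'$. All terms of these sums are nonnegative, so (4) gives
$$\log|P_\lambda(x;\xi)|\le\sum_k\frac{\zeta^{2k}w_k|X_k|^2}{2k}+O(L\log L),$$
$$\log|P_{\mu'}(y;\xi')|\le\sum_k\frac{\zeta^{2k}|Y_k|^2}{2kw_k}+O(L\log L).$$
We also have
$$\log\prod_{i,l}|1+x_iy_l|=-\sum_k\frac{\zeta^{2k}}{k}\operatorname{Re}(X_k\overline{Y_k}).$$
Take absolute values in (9), use $Z_{\lambda/\mu}\ge0$, and complete the square:
$$\log S\ge T\sum_i\log|1+bx_i|-\sum_k\frac{\zeta^{2k}}{2kw_k}\,|w_kX_k+Y_k|^2-O(L\log L).$$
The sum over $k$ is $o(L^2)$ by dominated convergence. Hence $\liminf\,(LT)^{-1}\log S\ge F(\rho,p+\log\zeta)$. Let $\zeta\uparrow1$. ∎

## 5. Proof of Theorem 1

Take $n=\lfloor\rho L\rfloor$ and $T=\lceil\delta L\rceil$. By Proposition 6, the function $p\mapsto\limsup_L(LT)^{-1}\log S$ lies between $F(\rho,p)$ and $(1+\delta)F(\rho/(1+\delta),p)$.

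This function is convex, with slopes in $[0,\rho]$. It is at least $\max(0,\rho p)$, because the paths in which all particles always stay, or always jump, have $\psi'=1$. Letting $\delta\to0$ shows that $F(\rho,\cdot)$ has the same properties. Thus $\sigma\ge0$ on $\Delta$, and convex duality gives
$$F(\rho,p)=\max_{0\le j\le\rho}\big(\sigma(\rho,j)+pj\big).\tag{10}$$

By (2) and Lemma 5, $\sigma$ is an infimum of continuous concave functions. So it is concave and upper semicontinuous. It vanishes on each of the three edges:

- on $j=0$, because $F(\rho,p)\to0$ as $p\to-\infty$;
- on $j=\rho$, because $F(\rho,p)-\rho p\to0$ as $p\to+\infty$;
- on $\rho=1$, because $m_\pi$ is uniform and so $F(1,0)=0$.

Nonnegativity and upper semicontinuity give continuity on $\partial\Delta$. Concavity gives continuity in the interior.

For $p,\gamma\in\mathbb R$ put
$$\Gamma(p,\gamma)=\max_{\Delta}\big(\sigma(\rho,j)+pj-\gamma\rho\big)=\max_{0\le\rho\le1}\big(F(\rho,p)-\gamma\rho\big).\tag{11}$$
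It remains to show that the first maximum is attained at only one point. By Lemma 5, the maximizing $\rho$ is unique. By (10), every maximizing $j$ is a subgradient of $F(\rho,\cdot)$ at $p$. By (2), $F(\rho,\cdot)$ is differentiable at $p$ unless $(\rho,p)=(1,0)$.

We exclude this last case. By (5),
$$F(\rho,p)=-\int w^{-1}r_p\,d\nu^*_{B(\rho)}\qquad(p\le0).\tag{12}$$
At a Jack point, $w^{-1}r_0=r_0/\theta$. Otherwise $w_k\to1$ exponentially fast, so $w^{-1}r_0-r_0$ is bounded. In both cases $w^{-1}r_0(\phi)\to-\infty$ as $\phi\to\pi$.

The measure $\nu^*_{B(\rho)}$ has mass $1-\rho$, and its support shrinks to $\{\pi\}$ as $\rho\to1$. Therefore $F(\rho,0)/(1-\rho)\to+\infty$. So $\rho=1$ never maximizes $F(\rho,0)-\gamma\rho$. ∎

We record a consequence. If $z$ lies in the relative interior of an edge and $z'$ lies in the interior of $\Delta$, then
$$\lim_{a\downarrow0}\frac{\sigma(z+a(z'-z))-\sigma(z)}a=+\infty.\tag{13}$$
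Indeed, a concave function with a finite directional derivative towards the interior of its domain has a supporting affine function at that point [R, Theorem 23.3]. Such a function would be nonnegative on the edge and zero at $z$. It would then vanish on the whole edge, contradicting Theorem 1.

## 6. Local partition functions

### 6.1 Height functions and energy

For $z=(\rho,j)$ put $A_z(x,s)=\rho x-js$. Let
$$d(x,s)=\max_{z\in\Delta}A_z(x,s)=\max(0,\,x,\,x-s).$$
A function on a rectangle is admissible exactly when $H(v)-H(u)\le d(v-u)$ for all $u,v$.

A *height function* on a lattice rectangle $Q$ is an integer-valued function on its vertices that satisfies this inequality. Equivalently, the increments
$$h(x+1,s)-h(x,s),\qquad h(x,s)-h(x,s+1),\qquad h(x+1,s+1)-h(x,s)$$
all lie in $\{0,1\}$. Its interpolation is admissible.

Both classes are closed under maxima, minima and medians. The integer part of an admissible function is a height function. Paths of $n$ particles in $\{0,\dots,L-1\}$ correspond bijectively to height functions with $h(0,\cdot)=0$ and $h(L,\cdot)=n$.

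The *cell* $(x,s)$ is the square $[x,x+1]\times[s,s+1]$. It has exactly one of three types:

- a *jump*, if $h(x+1,s)-h(x+1,s+1)=1$;
- a *stay*, if $h(x+1,s+1)-h(x,s)=1$;
- a *hole*, otherwise.

Let $J(h)$ be the number of jumps, and $V(h)$ the total number of jumps and stays. A jump cannot have a stay immediately to its right. So there is a hole between a jump and any stay to its right in the same row.

Define
$$U_Q(h)=\sum\log W(y-x-l,\;l),\qquad l=h(y,s)-h(x,s),$$
where the sum runs over pairs in $Q$ consisting of a jump $(x,s)$ and a stay $(y,s)$ with $x<y$. By (M1), for a path contained in $Q$ the product of the coefficients $\psi'$ is $e^{U_Q(h)}$.

Each term depends only on the values of $h$ at the corners of its two cells. By Lemma 3 it is $O((y-x)^{-2})$. We shall use four facts.

**(L1)** The terms involving a given cell have total absolute value at most $C$. Hence changing $h$ at $k$ vertices changes $U_Q$ by $O(k)$.

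**(L2)** Suppose $Q$ is divided into $k$ squares of side $m\ge2$ and $k'$ further cells. Then $U_Q$ differs from the sum of the energies of the squares by $O(km\log m+k')$. This follows by summing $(y-x)^{-2}$ over the pairs with exactly one cell in a given square.

**(L3)** If one of the three types occupies a fraction at most $\epsilon\le1$ of the cells, then $|U_Q(h)|\le C\sqrt\epsilon\,|Q|$. Indeed, pairs at distance greater than $\epsilon^{-1/2}$ contribute $O(\sqrt\epsilon\,|Q|)$. In any other pair, the jump lies within $\epsilon^{-1/2}$ of a cell of the rare type in its row. There are $O(\sqrt\epsilon\,|Q|)$ such cells, and (L1) applies.

**(L4)** A height function known on a nonempty set of vertices has at most $2^k$ extensions to the $k$ remaining vertices. To see this, reveal them one at a time, each adjacent to a known vertex.

### 6.2 The free energy of a square

Let $Q_m=[0,m]^2$. For fixed $p,\gamma$ put
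$$Y(Q)=\sum_h e^{U_Q(h)+pJ(h)-\gamma V(h)},$$
summed over height functions on $Q$ modulo additive constants.

**Lemma 7.** *As $m\to\infty$, $\ m^{-2}\log Y(Q_m)\to\Gamma(p,\gamma)$.*

*Proof.* Fix $k\ge3$, and let $L=km$ and $Q=[0,L]\times[0,m]$. We first show that
$$\log Y(Q)=\log\sum_{n=0}^Le^{-\gamma nm}S(n,L-n,m;p)+O(m^2),\tag{14}$$
with a constant independent of $k$.

The paths counted on the right have distinct height functions on $[0,L+m]\times[0,m]$. Restricting them to $Q$ and using (L1) and (L4) gives the inequality $\ge$.

Conversely, let $h$ be a height function on $Q$ with $h(0,0)=0$, and put $n=h(L,m)\in[0,L]$. The median of $0$, $h$ and $n$ equals $0$ on the left side of $Q$ and $n$ on the right side. It therefore encodes a path counted by $S(n,L-n,m;p)$. It agrees with $h$ for $m\le x\le L-m$. Now (L1) and (L4) give the inequality $\le$.

By (14), Proposition 6 and (11), the upper and lower limits of $(km^2)^{-1}\log Y(Q)$ as $m\to\infty$ are both $\Gamma+O(1/k)$.

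Cutting $Q$ into $k$ squares gives $Y(Q)\le Y(Q_m)^ke^{Ckm\log m}$, by (L2). Hence $\liminf m^{-2}\log Y(Q_m)\ge\Gamma-O(1/k)$.

In the other direction, cut $Q_m$ into $k$ horizontal strips of size $k\lfloor m/k\rfloor\times\lfloor m/k\rfloor$ and $O(km)$ further cells. The energy is additive over rows, so (L1) and (L4) give $\limsup m^{-2}\log Y(Q_m)\le\Gamma+O(1/k)$. Let $k\to\infty$. ∎

Call $h$ on a square of side $m$ *$(z,\epsilon)$-flat* if the oscillation of $h-A_z$ is at most $\epsilon m$. By telescoping, such an $h$ satisfies
$$|J(h)-jm^2|\le\epsilon m^2,\qquad|V(h)-\rho m^2|\le\epsilon m^2.\tag{15}$$
Let $\Xi_m(z,\epsilon)$ be the sum of $e^{U_{Q_m}(h)}$ over $(z,\epsilon)$-flat $h$ modulo constants. Lemma 7 and (15) give, for every $z\in\Delta$,
$$\lim_{\epsilon\to0}\limsup_{m\to\infty}m^{-2}\log\Xi_m(z,\epsilon)\le\inf_{p,\gamma}\big(\Gamma(p,\gamma)-pj+\gamma\rho\big)=\sigma(z).\tag{16}$$
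The equality holds because $\sigma$ is continuous and concave.

### 6.3 The upper bound

In this subsection we also allow $R=1$. Put $\Omega_N=[0,RN]\times[0,T]$, where $T/N\to\tau$.

Given $\delta>0$, consider the squares $Q$ of the grid $\delta\mathbb Z^2$ that lie in the interior of $\Omega$. With $m=\lfloor\delta N\rfloor$, associate to each the lattice square $Q^N=(m/\delta)Q$. For large $N$ these squares lie in $\Omega_N$ and cover all but $O(\delta N^2)$ of its cells. Write $Q^N(u)$ for the square associated with the grid square containing $u$.

If $H$ is admissible, Rademacher's theorem gives the following.

**(F)** For almost every $u\in\Omega$ and every $\epsilon>0$, if $\delta$ is small enough and then $N$ is large enough, every $h$ with $\|H_N-H\|_\infty\le\delta^2$ is $(DH(u),\epsilon)$-flat on $Q^N(u)$.

**Lemma 8.** *For every admissible $H$ on $\Omega$,*
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}N^{-2}\log\sum_{h:\ \|H_N-H\|_\infty\le\epsilon}e^{U_{\Omega_N}(h)}\le\iint_\Omega\sigma(DH).$$
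*The sum is over height functions on $\Omega_N$, with no boundary condition.*

*Proof.* Take $\epsilon=\delta^2$. Let $\varphi_\delta(u)$ be the upper limit, as $N\to\infty$, of $m^{-2}\log\sum e^{U_{Q^N(u)}}$. Here the sum runs over the distinct restrictions to $Q^N(u)$ of the functions $h$ in the statement. Put $\varphi_\delta=0$ outside the grid squares.

By (L2) and (L4), the upper limit in $N$ in the statement is at most $\iint\varphi_\delta+O(\delta)$. By (L1) and (L4), $\varphi_\delta\le C$. There are only $O(N)$ possible additive constants, so (F) and (16) give $\limsup_{\delta\to0}\varphi_\delta(u)\le\sigma(DH(u))$ almost everywhere. The reverse Fatou lemma finishes the proof. ∎

### 6.4 The local lower bound

**Lemma 9.** *For every $z\in\Delta$ and $\eta>0$ there is $\epsilon>0$ such that, for all large $m$ and every $(z,\epsilon)$-flat $g$ on $Q_m$,*
$$\sum_{h=g\text{ on }\partial Q_m}e^{U_{Q_m}(h)}\ge e^{m^2(\sigma(z)-\eta)}.$$

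*Proof.* If $z\in\partial\Delta$, then $\sigma(z)=0$. By (15), one of the three types occupies a fraction at most $2\epsilon$ of the cells. By (L3), the single term $h=g$ suffices.

Now let $z$ be interior. Choose $(p,\gamma)$ so that $z$ is a maximizer in (11). By Theorem 1 it is the only one.

*Step 1: free boundary.* Fix $\epsilon>0$. Consider the admissible $H$ on $[0,1]^2$ with $H(0,0)=0$ for which the oscillation of $H-A_z$ is at least $\epsilon$. They form a compact set. Each has $DH\ne z$ on a set of positive measure, so
$$\iint\big(\sigma(DH)-p\,\partial_sH-\gamma\,\partial_xH\big)<\Gamma(p,\gamma).$$
The integral of the two linear terms is continuous in $H$. For a rescaled height function on $Q_m$ it equals $m^{-2}(pJ-\gamma V)+O(1/m)$.

By Lemma 8 and a finite cover, the functions that are not $(z,\epsilon)$-flat contribute at most $e^{m^2(\Gamma-c')}$ to $Y(Q_m)$, for some $c'>0$ and all large $m$. By Lemma 7, the flat ones contribute $e^{m^2(\Gamma+o(1))}$. With (15) this gives
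$$\liminf_{m\to\infty}m^{-2}\log\Xi_m(z,\epsilon)\ge\sigma(z)-(|p|+|\gamma|)\epsilon.\tag{17}$$

*Step 2: fixing the boundary.* Since $z$ is interior, there is $c_z>0$ with $d(v)-A_z(v)\ge c_z|v|$ for all $v$. Normalize $g(0,0)=0$, and set
$$g^+(v)=\min_{u}\big(g(u)+d(v-u)\big),\qquad g^-(v)=\max_{u}\big(g(u)-d(u-v)\big),$$
where $u$ runs over the boundary vertices. These are height functions equal to $g$ on $\partial Q_m$, and
$$\pm\big(g^\pm(v)-A_z(v)\big)\ge c_z\operatorname{dist}(v,\partial Q_m)-\epsilon m.$$

Let $h$ be $(z,\epsilon)$-flat with $h(0,0)=0$. The median of $g^-$, $h$ and $g^+$ equals $g$ on the boundary. It equals $h$ at distance at least $2\epsilon m/c_z$ from the boundary.

By (L4), the map from $h$ to this median is at most $e^{C_z\epsilon m^2}$-to-one for large $m$. By (L1), it changes the energy by at most $C_z\epsilon m^2$. Together with (17), this proves the lemma for small $\epsilon$. ∎

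## 7. Proof of Theorem 2

**Reduction to a fixed parameter.** Replacing $\xi_N$ by $\xi$ changes the logarithm of the weight of any path by at most
$$RNT\sum_{k\ge2}\ \max_{a+l=k}\big|\log W_{\xi_N}(a,l)-\log W_\xi(a,l)\big|.$$
This is $o(N^2)$, by continuity of $W$ on $\mathcal P$, Lemma 3 and dominated convergence. So we may take $\xi_N=\xi$.

**Removing the drift.** At most $N$ particles jump at each step. Therefore
$$N^{-2}\sum_s\big(|\lambda(s+1)|-|\lambda(s)|\big)\log b_s=-\iint_\Omega f\,\partial_sH_N+O(\|f_N-f\|_{L^1}).$$
The functional $H\mapsto\iint f\,\partial_sH$ is continuous on $\mathcal H$. This is clear for step functions $f$, and it follows in general by $L^1$ approximation because $|\partial_sH|\le1$. So it suffices to prove (a) when all $b_s=1$.

**Proof of (a).** If $H\notin\mathcal H_0$, then $Z_N(H,\epsilon)=0$ for small $\epsilon$ and large $N$. Let $H\in\mathcal H_0$. Lemma 8 gives the upper bound.

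For the lower bound, extend $H$ constantly in time beyond $\tau$, and let $h^1(v)=\lfloor NH(v/N)\rfloor$. Let $h^0$ be the height function of any path from $\mu$ to $\lambda$. Then $k_N:=\max_{\partial\Omega_N}|h^0-h^1|=o(N)$.

Let $g$ be the median of $h^1-k_N$, $h^0$ and $h^1+k_N$. It equals $h^0$ on $\partial\Omega_N$, so it encodes a path from $\mu$ to $\lambda$. Its rescaling converges uniformly to $H$.

Take the squares $Q^N$ of Section 6.3, and consider all height functions that agree with $g$ outside their interiors. These encode paths from $\mu$ to $\lambda$ with $\|H_N-H\|_\infty\le O(\delta)+o(1)$. For small $\delta$ they are therefore counted by $Z_N(H,\epsilon)$. The choices in different squares are independent.

Let $\varphi_\delta(u)$ now be the lower limit in $N$ of $m^{-2}\log\sum e^{U_{Q^N(u)}}$, summed over the choices in $Q^N(u)$. Put $\varphi_\delta=0$ outside the grid squares. By (L2),
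$$\liminf_{N\to\infty}N^{-2}\log Z_N(H,\epsilon)\ge\iint_\Omega\varphi_\delta-O(\delta).$$
By (L1), $\varphi_\delta\ge-C$. By (F) and Lemma 9, $\liminf_{\delta\to0}\varphi_\delta\ge\sigma(DH)$ almost everywhere. Fatou's lemma completes the proof of (a).

**The limit and the large deviation principle.** The formula in (a) shows that $\mathcal E$ is upper semicontinuous, so it attains its maximum on $\mathcal H$. This maximum is finite, because any limit point of rescaled paths lies in $\mathcal H_0$.

Cover a closed subset of $\mathcal H$ by finitely many small balls. By (a), the exponential growth rate of its weight is at most the maximum of $\mathcal E$ on it. For an open subset, a single ball shows that the rate is at least the supremum of $\mathcal E$ on it.

Applying both bounds to $\mathcal H$ and using (3) gives the limit in (b). Dividing by the total weight gives the large deviation principle in (c).

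**Uniqueness of the maximizer.** Let $H^1,H^2$ be maximizers, and let $H=(H^1+H^2)/2$. By concavity, $H$ is a maximizer, and almost everywhere $\sigma$ is affine on the segment $[DH^1,DH^2]$.

Let $\mathcal D=\{DH^1\ne DH^2\}$. By Theorem 1, at almost every point of $\mathcal D$ the midpoint $DH$ is not interior to $\Delta$. It is not a vertex either, so it lies in the relative interior of an edge.

Suppose $H^1-H^2>2\delta$ somewhere, for some $\delta>0$. Let $\mathcal O=\{H^1-H^2>2\delta\}$. The Lipschitz function $(H^1-H^2-2\delta)_+$ is nonzero and vanishes on $\partial\Omega$. Hence $\mathcal D\cap\mathcal O$ has positive measure.

Fix an interior slope $z_0$, and put $\tilde H=(1-\eta)H+\eta A_{z_0}$. Choose $\eta\in(0,1)$ so small that $\|\tilde H-H\|_\infty<\delta$. The median $\hat H$ of $H^1,H^2,\tilde H$ belongs to $\mathcal H_0$. It equals $\tilde H$ on $\mathcal O$, so its slope there is interior.

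As $a\downarrow0$, consider the quotients
$$\frac{\sigma\big((1-a)DH+aD\hat H\big)-\sigma(DH)}{a}.$$
By concavity they are bounded below by $-\max\sigma$. By (13) they tend to $+\infty$ almost everywhere on $\mathcal D\cap\mathcal O$. The drift term is linear and finite. Fatou's lemma therefore gives $\mathcal E((1-a)H+a\hat H)>\mathcal E(H)$ for small $a$, a contradiction.

Thus $H^1\le H^2$, and by symmetry $H^1=H^2$. Convergence in probability now follows from the large deviation principle. ∎

## 8. Comparison with the Guionnet–Huang theorems

**The walks.** For the walks of [GH], the probability of a path equals its weight here, multiplied by the explicit factor
$$\frac{P_\lambda(1,t,\dots,t^{N-1})}{P_\mu(1,t,\dots,t^{N-1})}\prod_{s=0}^{T-1}\prod_{i=1}^{N}(1+b_st^{i-1})^{-1}.$$
This factor depends on the path only through its endpoints. Their conditioned walks are therefore exactly the random paths of Theorem 2(c). Their Macdonald regime, and any regime $t=q^\theta$ with $q\to1$, converges in $\mathcal P$ to the Jack point $(1,1,\theta)$.

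**The Jack surface tension.** If $\theta=1$, then $m_B$ is uniform and $\partial_pF=\pi^{-1}\arg(1+e^{p+\mathrm i\pi\rho})$. For an interior slope, the infimum in (2) is attained at $e^p=\sin\pi j/\sin\pi(\rho-j)$. Integrating $\partial_j\sigma=-p$ from $j=0$ gives the lozenge surface tension
$$\sigma_{\rm loz}(\rho,j)=\frac1\pi\Big(\mathcal L(\pi j)+\mathcal L(\pi(\rho-j))+\mathcal L(\pi(1-\rho))\Big),\qquad\mathcal L(x)=-\int_0^x\log|2\sin y|\,dy.$$

At a general Jack point, put $\varkappa=1-\rho+\theta\rho$. Then $m_B=\varkappa/(2\pi\theta)$ on $I_B$, and $B=\pi\theta\rho/\varkappa$. Hence
$$\sigma_{(1,1,\theta)}(\rho,j)=\frac\varkappa\theta\,\sigma_{\rm loz}\Big(\frac{\theta\rho}\varkappa,\frac{\theta j}\varkappa\Big).$$

The coordinates of [GH] are $\tilde x=x+(\theta-1)H-\theta$ and $\tilde H=\theta H$. This bi-Lipschitz change of variables has Jacobian $\varkappa$, and $D\tilde H=(\theta/\varkappa)DH$. Therefore
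$$\mathcal E(H)=\frac1\theta\iint\big(\sigma_{\rm loz}(D\tilde H)-f\,\partial_s\tilde H\big)\,d\tilde x\,ds,$$
which is their functional.

**Dependence on $(q,t)$.** By (10), $\sigma_\xi$ determines $F$. By (12), for $p<0$,
$$\lim_{\rho\to1}\frac{F(\rho,p)}{1-\rho}=\sum_{k\ge1}\frac{e^{kp}}{k\,w_k}.$$
So $\sigma_\xi$ determines $w_1=\theta$ and $w_2/w_1=\theta+2(1-\theta)/(1+q)$. When $\theta\ne1$, it therefore determines $\xi$. In particular, each fixed pair $q\ne t$ has its own surface tension, different from all the Jack and Schur ones.
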